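\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Non-planar quasilinear phase transitions]{Counterexamples to De Giorgi's conjecture for\\ singular and degenerate quasilinear bistable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the functional
\[
\int\Big(1-\sqrt{1-|\nabla u|^2}+W(u)\Big)\dd x
\]
in $\R^N$, where $W$ is a $C^1$ double well potential which is convex near its wells. We prove that it has entire minimizers which are not one-dimensional if $N\ge8$, and monotone ones if $N\ge9$. The wells may be asymmetric and arbitrarily degenerate. The same holds for the Laplacian and for the $p$-Laplacian, $1<p<\infty$. The proof is variational and rests on a hidden convexity of the energy near the Simons cone. We also characterize the even potentials for which the least action heteroclinic of the non-autonomous one-dimensional model can always be taken odd.
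\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Savin \cite{Sa}, the bounded entire minimizers of the Allen--Cahn energy
\[
\int\Big(\frac12|\nabla u|^2+\frac14(1-u^2)^2\Big)\dd x
\]
in $\R^N$ are one-dimensional if $N\le7$. De Giorgi conjectured the same for bounded solutions of $\Delta u=u^3-u$ with $\partial_Nu>0$, if $N\le8$. This was proved for $N=2,3$ in \cite{GG,AC} and under a condition at infinity in \cite{Sa}. The recent preprints \cite{CFFFS,LLW} treat $N=4$, and \cite{OAI} treats the full range. Both bounds on the dimension are optimal. Del Pino, Kowalczyk and Wei \cite{DKW} found a non-planar monotone solution in $\R^9$. Building on \cite{PW}, Liu, Wang and Wei \cite{LWW} found non-planar minimizers in $\R^8$.

\bigbreak

Our main purpose is to construct such solutions for the singular functional
\begin{equation}\label{J}
\mathcal J(u;\Omega)=\int_\Omega\Big(1-\sqrt{1-|\nabla u|^2}+W(u)\Big)\dd x .
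\end{equation}
The potential satisfies
\begin{itemize}
\item[$(W_1)$] $W\in C^1(\R)$,
\item[$(W_2)$] $W(\pm1)=0$ and $W>0$ elsewhere,
\item[$(W_c)$] $W$ is convex on $[-1,-\tau_0]$ and on $[\tau_0,1]$ for some $\tau_0\in(1/2,1)$.
\end{itemize}
The last condition is automatic for nondegenerate $C^2$ wells and for analytic wells. It also allows $|1-u^2|^q$ with any $q>1$, and wells which are flat to infinite order. The Euler--Lagrange equation is
\begin{equation}\label{BI}
\Div\bigg(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\bigg)=W'(u).
\end{equation}
Its left-hand side is the mean curvature operator of Lorentz--Minkowski space \cite{BS}, which also governs Born--Infeld electrostatics. Bonheure, Coelho and Nys \cite{BCN} proved that the minimal transitions of $\mathcal J$ in a straight cylinder are one-dimensional. For symmetry results on quasilinear equations in $\R^2$ and $\R^3$, see \cite{FSV}.

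An \emph{entire minimizer} is a function $u:\R^N\to[-1,1]$ which minimizes the functional in every ball for its own boundary values. In the case of $\mathcal J$, all functions are $1$-Lipschitz. We write $x=(x',x'')\in\R^4\times\R^4$, and call a function or a set \emph{invariant} if it is preserved by $O(4)\times O(4)$. Let $\mathcal C=\{|x'|=|x''|\}$ be the Simons cone. Let $\Gamma\subset\{|x'|>|x''|\}$ be the smooth invariant area-minimizing hypersurface of \cite{BDG} through the point $P=(e_1,0)$.

\begin{theorem}\label{thm8}
Assume $(W_1)$, $(W_2)$ and $(W_c)$. For every $N\ge8$, $\mathcal J$ has entire minimizers which are not one-dimensional. They satisfy $\|\nabla u\|_{L^\infty}<1$ and solve \eqref{BI}. More precisely, for every large $r$ there is an invariant entire minimizer $u_r$ in $\R^8$ such that
\begin{itemize}
\item[$(i)$] $u_r(Lx)\to\sgn(|x'|-|x''|)$ as $L\to\infty$, locally uniformly outside $\mathcal C$;
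\item[$(ii)$] $u_r(rx)\to\pm1$ as $r\to\infty$, locally uniformly on the two sides of $\Gamma$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm9}
Assume $(W_1)$, $(W_2)$ and $(W_c)$. For every $N\ge9$, $\mathcal J$ has an entire minimizer $U$ which is not one-dimensional and satisfies $\|\nabla U\|_{L^\infty}<1$, $\partial_NU\ge0$ and $\partial_NU\not\equiv0$. If $W'$ is Lipschitz on $[-1,1]$, then $U$ is a classical solution of \eqref{BI} and $\partial_NU>0$ everywhere.
\end{theorem}

Thus De Giorgi's statement fails for \eqref{BI} from dimension nine on. We deduce both theorems from a result on the functionals
\[
E(u;\Omega)=\int_\Omega e(u)\dd x,\qquad e(u)=\Phi(|\nabla u|)+W(u),
\]
where
\begin{itemize}
\item[$(\Phi)$] $\Phi\in C^1([0,\infty))\cap C^{2,1}_{\rm loc}((0,\infty))$, $\Phi(0)=\Phi'(0)=0$, and $ct^{p-2}\le\Phi''(t)\le Ct^{p-2}$ for some $p>1$ and $c,C>0$.
\end{itemize}

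\begin{theorem}\label{thmE}
Assume $(\Phi)$, $(W_1)$, $(W_2)$ and $(W_c)$.
\begin{itemize}
\item[$(a)$] In $\R^8$, $E$ has invariant entire minimizers $u_r$ with the properties $(i)$ and $(ii)$ above.
\item[$(b)$] In $\R^9$, $E$ has an entire minimizer $U$ which is not one-dimensional, with $\partial_9U\ge0$ and $\partial_9U\not\equiv0$. If $p=2$ and $W'$ is Lipschitz on $[-1,1]$, then $\partial_9U>0$.
\end{itemize}
\end{theorem}

For the $p$-Laplacian and $W=|1-u^2|^p$, entire minimizers are one-dimensional if $N\le7$ by \cite{VSS}. Theorem \ref{thmE} shows that this is sharp for every $p$. To our knowledge, no example was known for \eqref{BI}, for $p\ne2$, or for the Laplacian with degenerate wells. Unlike \cite{DKW}, we do not determine the limits of $U$ as $x_N\to\pm\infty$. We also do not know whether $(W_c)$ can be removed.

\medbreak

The earlier constructions, including the anisotropic one in \cite{LWWW}, correct an accurate approximate solution by inverting a linearized operator. They use the smoothness of $W$ and the spectral gap of the one-dimensional profile, and neither is available here. Direct minimization in large domains meets a different obstacle. The interface may avoid the vertex of $\mathcal C$ and disappear in the limit, and as the data vary it may jump from one side of the vertex to the other. Convergence to minimal surfaces cannot exclude this, because the dilates of $\Gamma$ approach each other like $|x|^{-2}$, far below the thickness of the interface.

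We exclude such jumps by convexity. Near $\mathcal C$ there are coordinates in which the volume below a graph is linear and its area element is convex. We average two minimizers level set by level set in these coordinates, and value by value near the wells. This does not increase the energy away from the vertex. Near the vertex, a jump would allow a strict gain. The coordinates are in the spirit of Lawlor's criterion \cite{La}. Averaging level sets is a form of displacement convexity, used for planar fronts in \cite{CCELM}. The passage from $\R^8$ to $\R^9$ follows the idea of Jerison and Monneau \cite{JM}.

\bigbreak

Our last result is elementary and concerns the action
\[
\mathcal L_a(u)=\int_\R\Big(1-\sqrt{1-|u'|^2}+a(t)W(u)\Big)\dd t
\]
on the set $\mathcal X_1$ of $1$-Lipschitz functions $u:\R\to[-1,1]$ with $u(\pm\infty)=\pm1$. Call $a\in L^\infty_{\rm loc}(\R)$ \emph{admissible} if it is even, nondecreasing on $[0,\infty)$ and eventually positive. For such weights and even $W$, a minimizer among odd functions is found in \cite{BCN}. The symmetry of global minimizers is left open there.

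\begin{theorem}\label{thmodd}
Let $W$ be even and satisfy $(W_1)$ and $(W_2)$. Then $\mathcal L_a$ has an odd global minimizer in $\mathcal X_1$ for every admissible $a$ if and only if $W$ is nonincreasing on $[0,1]$.
\end{theorem}

Section \ref{sec8} contains the convexity argument and the proof of Theorem \ref{thmE}$(a)$. In Section \ref{sec9} we prove Theorem \ref{thmE}$(b)$ and then treat $\mathcal J$ by truncation. Theorem \ref{thmodd} is proved in Section \ref{secodd}.

\section{Minimal transitions around the Simons cone}\label{sec8}

We assume $(\Phi)$, $(W_1)$, $(W_2)$ and $(W_c)$. Set $F(\xi)=\Phi(|\xi|)$, $B(t)=t\Phi'(t)-\Phi(t)$ and
\[
\gamma(\tau)=B^{-1}(W(\tau)),\qquad G(\tau)=\int_{-1}^\tau\Phi'(\gamma(s))\dd s,\qquad\sigma=G(1).
\]
The one-dimensional profile $g$ solves $g'=\gamma(g)$, $g(0)=0$, and stays constant if it reaches $\pm1$. By Young's inequality,
\begin{equation}\label{young}
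e(u)\ge|\nabla G(u)|,\quad\text{with equality if and only if }|\nabla u|=\gamma(u).
\end{equation}
All functions take values in $[-1,1]$, since truncation lowers the energy.

\subsection{A curved cylinder}

Write $|x'|=\rho\cos(\pi/4-\vt)$ and $|x''|=\rho\sin(\pi/4-\vt)$, with $|\vt|\le\pi/4$. Then $\mathcal C=\{\vt=0\}$. We normalize volumes and areas by a common constant, so that the volume element is $\rho^7\cos^32\vt\dd\rho\dd\vt$. We need the following known facts.

\begin{theorem}[\cite{BDG,HS,SS}]\label{leaves}
The dilates of $\Gamma$, their mirror images and $\mathcal C$ form a foliation $(\Gamma_\kappa)_{\kappa\in\R}$ of $\R^8$, singular only at $0$, with $\Gamma_0=\mathcal C$. At infinity $\Gamma_\kappa$ is given by $\vt=\kappa\rho^{-3}+O(\rho^{-4})$, and this expansion can be differentiated. The side $S_\kappa$ of $\Gamma_\kappa$ containing $LP$ for large $L$ has smaller perimeter than any other set differing from it in a bounded region. Every nontrivial invariant perimeter minimizer in $\R^8$ is some $S_\kappa$ or its complement.
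\end{theorem}

The last assertion follows from \cite{SS}, because $\mathcal C$ is the only invariant minimal hypercone.

Fix a smooth even function $\beta(\vt)\in[7/8,1]$, equal to $7/8$ for $|\vt|\le\pi/8$ and to $1$ near $\pm\pi/4$. For a small parameter $\lambda$, put
\[
b=2\beta\tan2\vt-\lambda,\qquad k=\exp\Big(-\int_0^\vt b\Big),\qquad\alpha=k^{-8}\cos^32\vt .
\]
Our coordinates and our domain are
\[
Y=\rho k(\vt),\qquad y=\log Y,\qquad z=\int_0^\vt\alpha\ \in\R,\qquad D=D(\lambda,R)=\{Y<R\}.
\]
The domain $D$ has bounded geometry at scale $R$. It has two ends, which are tubes of radius comparable to $R$ around $\{x''=0\}$ and $\{x'=0\}$. We call the curves $\{y=\text{const}\}$ \emph{fibres}; each runs from one end to the other.

The volume element is $Y^8\dd y\dd z$. In the polar frame,
\[
\nabla u=Y^{-1}M(z)\binom{u_y}{u_z},\qquad M=k\begin{pmatrix}1&0\\-b&\alpha\end{pmatrix}.
\]
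Hence a graph $z=f(y)$ has area $\int Y^7A(f,f_y)\dd y$, where
\[
A(z,q)=k\sqrt{q^2+(\alpha+bq)^2}\ \ge\ A_*(z):=\frac{k\alpha}{\sqrt{1+b^2}},
\]
and $|\nabla u|\ge A_*|u_z|/Y$. We record four properties of these coordinates.

First, for $\lambda=0$ and $z$ small, $k=1-\frac74z^2+O(z^4)$, $\alpha=1+8z^2+O(z^4)$ and $b=\frac72z+O(z^3)$. Therefore
\begin{equation}\label{Aconvex}
A(z,q)=1+\tfrac12\big(q+\tfrac72z\big)^2+\tfrac18z^2+O(z^4+q^4).
\end{equation}
So $A$ is uniformly convex near $(0,0)$ for all small $\lambda$.

Second, let $\lambda=0$ and $T=\tan^22\vt$. Then $A_*^2=(1+T)^{25/8}/(1+\frac{49}{16}T)$ if $T\le1$, and $A_*^2\ge(1+T)^{25/8}/(1+4T)$ if $T\ge1$. Thus
\begin{equation}\label{Astar}
A_*(z)>A_*(0)=1\quad\text{for }z\ne0,\qquad A_*(\pm\infty)=\infty .
\end{equation}
For small $\lambda$, the value of $A_*$ at a given $\vt$ changes by a factor $1+O(\lambda)$.

Third, by scale invariance, the slope of the leaf through $(y,z)$ is a function $Q(z)=-3z+o(z)$. Consequently
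\begin{equation}\label{conormal}
A_q(z,Q(z))=\tfrac12z-\lambda+o(|z|+|\lambda|).
\end{equation}

Fourth, as $\eps=\pi/4-|\vt|\to0$ we have $k\asymp\eps$, $|b|\asymp\eps^{-1}$, $\alpha\asymp\eps^{-5}$ and $|z|\asymp\eps^{-4}$. Using $\partial_z=\alpha^{-1}\partial_\vt$ and writing $m(z)=(1+|z|)^{-3/4}$, we get
\begin{equation}\label{Mbound}
|M_zM^{-1}|+\Big|M\begin{pmatrix}0&1\\0&0\end{pmatrix}M^{-1}\Big|\le Cm,\qquad|M_{zz}M^{-1}|\le Cm^2,\qquad\int_\R m^2\dd z<\infty .
\end{equation}

\begin{definition}
A minimal transition in $D$ is a minimizer of $E(\cdot\,;D)$ among the invariant functions which tend to $\pm1$ as $z\to\pm\infty$ on almost every fibre. No condition is imposed on $\partial D$.
\end{definition}

By \eqref{young}, every invariant set $\Omega\subset D$ satisfies
\begin{equation}\label{fibre}
E(u;\Omega)\ge\iint_\Omega Y^7A_*(z)\,|\partial_zG(u)|\dd y\dd z .
\end{equation}
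Since $A_*(\pm\infty)=\infty$, the conditions at infinity pass to the limit along sequences of bounded energy. Minimal transitions therefore exist. For fixed $R$, the domains $D(\lambda,R)$ and $D(\lambda',R)$ correspond under a radial, fibre-preserving map whose bi-Lipschitz constant tends to $1$ as $\lambda'\to\lambda$. Hence limits of minimal transitions as $\lambda'\to\lambda$ are minimal transitions.

A minimal transition also minimizes against non-invariant perturbations with bounded support. Indeed, consider the minimizers in $D\cap B_L$ which agree with it on $\partial B_L$. They are stable under maxima, because
\begin{equation}\label{lattice}
E(\max(u,v))+E(\min(u,v))=E(u)+E(v).
\end{equation}
So there is a largest one, and it is invariant.

\subsection{A priori estimates}

Let $u$ be a minimal transition in $D$, with $R$ large, or an entire minimizer in $\R^8$. In the first case balls are intersected with $D$, and their radii are at most a small multiple of $R$. The function $u$ solves $\Div\nabla F(\nabla u)=W'(u)$, with the Neumann condition on $\partial D$. By \cite{To,Li}, it is uniformly bounded in $C^{1,\mu}$ up to the boundary, for some $\mu>0$. Comparison with a constant gives $E(u;B_L)\le CL^7$.

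The first part of the next lemma is a density estimate of the type found in \cite{CC,SZ}. We prove it with a reflected competitor, as in \cite{AF}.

\begin{lemma}\label{basic}
$(i)$ For each $\tau<1$ there are $\tau'<1$ and $c>0$ such that $u(x)\le\tau$ implies $|\{u<\tau'\}\cap B_L(x)|\ge cL^8$ for $L\ge1$. The same holds for $-u$. If $|u(x)|\le\tau$, then $E(u;B_L(x))\ge cL^7$.

$(ii)$ If $|u|>\tau_0$ in $B_d(x)$ and $d\ge1$, then $e(u)(x)\le Cd^{-p}$.
\end{lemma}

\begin{proof}
$(i)$ Take $\tau'\in(\tau,1)$ with $2\tau'-1>\tau_0$. Put $\tilde u=\min(1,\max(u,2\tau'-u))$ and $V(L)=\int_{B_L(x)}(\tau'-u)_+$. We have
\[
|\nabla\tilde u|\le|\nabla u|,\qquad0\le\tilde u-u\le2(\tau'-u)_+,\qquad W(u)-W(\tilde u)\ge c(\tau'-u)_+\mathbf 1_{\{u>-1/2\}}.
\]
Let $\chi$ be a cutoff between $B_L$ and $B_{L+1}$. In the shell, the energy density of $u+\chi(\tilde u-u)$ exceeds $e(u)$ by at most $C(\tau'-u)_+$. Minimality gives
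\[
\int_{B_{L+1}\cap\{u>-1/2\}}(\tau'-u)_+\le C\big(V(L+1)-V(L)\big).
\]
The $W^{1,1}$ Sobolev inequality for $\chi\min(1,(-2u)_+)$ then bounds $|B_L\cap\{u\le-1/2\}|^{7/8}$ by the same right-hand side. Thus
\[
V(L+1)-V(L)\ge c\min\big(V(L),V(L)^{7/8}\big).
\]
Since $V(1)\ge c$, we obtain $V(L)\ge cL^8$.

If $|u(x)|\le\tau$, then either $\{|u|<\tau'\}$ fills a fixed proportion of $B_L$, or both sets $\{\pm u\ge\tau'\}$ do. The energy bound follows from $(W_2)$ in the first case. In the second it follows from \eqref{young} and the Poincar\'e inequality.

$(ii)$ Say $u>\tau_0$ and let $v=1-u$. Choose $\psi\ge0$ in $B_d(x)$ with $\psi=0$ in $B_{cd}(x)$, $\psi\ge2$ on $\partial B_d(x)$, zero normal derivative on $\partial D$, and $\Div\nabla F(\nabla\psi)\le C_0d^{-p}$. A high power of a truncated radial function, in normal coordinates if $\partial D$ is near, has these properties.

We have $\Div\nabla F(\nabla v)=|W'(1-v)|$, and the right-hand side is nondecreasing in $v$ by $(W_c)$. Testing with $(v-v_0-\psi)_+$ shows that $v\le v_0+\psi$ whenever $0<v_0<1-\tau_0$ and $|W'(1-v_0)|>C_0d^{-p}$. Hence $W(u)\le|W'(u)|\le C_0d^{-p}$ in $B_{cd}(x)$. Condition $(\Phi)$ is scale invariant, so the $C^{1,\mu}$ estimate at scale $d$ gives $|\nabla u(x)|\le C/d$.
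\end{proof}

We use the Modica--Mortola theorem in its form for convex integrands \cite{Mo,Bo}. After dilation by $1/L$, the functionals $L^{-7}E$ $\Gamma$-converge to $\sigma$ times the perimeter as $L\to\infty$. Sequences of bounded energy converge in $L^1_{\rm loc}$, up to a subsequence, to $2\mathbf 1_S-1$ for some set $S$. We then say that they \emph{converge to $S$ at scale $L$}.

Two sequences with bounded energy and the same limit in a collar can be joined there at cost $o(L^7)$, by interpolating across a well-chosen shell of unit width. So a limit of minimizers minimizes the perimeter, relative to the limit domain. By Lemma \ref{basic}$(i)$, the convergence is locally uniform outside $\partial S$, and $\{|u|\le\tau\}$ converges locally to $\partial S$ for each $\tau\in[0,1)$.

\begin{lemma}\label{top}
Let $u$ be a minimal transition in $D(\lambda,R)$ and let $\tau<1$.
\begin{itemize}
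\item[$(i)$] As $\lambda\to0$ and $R\to\infty$, we have $u\sgn\vt>\tau$ outside an $o(R)$-neighbourhood of $\mathcal C$. In particular, $u$ has a zero at distance $o(R)$ from the origin.
\item[$(ii)$] If $\lambda\ne0$ is small and $R$ is large depending on $\lambda$, then $\lambda u<0$ in $B_{c(\lambda)R}$, with $c(\lambda)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
A recovery sequence for $S_0$ gives $E(u;D)\le\sigma R^7(1/7+o(1))$. Fix $\delta>0$. On each fibre the variation of $G(u)$ is at least $\sigma$, and $\int Y^7\dd y=R^7/7$. So \eqref{Astar} and \eqref{fibre} give $\iint_{|z|>\delta}Y^7|\partial_zG(u)|=o(R^7)$. Applying \eqref{fibre} in $\{|z|<\delta\}$, we deduce that $E(u;D\cap\{|z|>\delta\})=o(R^7)$. These two estimates and Lemma \ref{basic}$(i)$ prove $(i)$.

Now fix a small $\lambda$ and let $S$ be a limit at scale $R$. Its boundary in $D(\lambda,1)$ lies near $\mathcal C$ and has area at most $1/7$. Away from the origin it is generated by geodesics of the weighted $(|x'|,|x''|)$-plane, which meet $\{Y=1\}$ orthogonally. Each such arc is almost radial from $Y=1$ to $Y=1/2$, so the area bound leaves exactly one. By Theorem \ref{leaves}, $S$ is the set $S_\kappa$ whose boundary has the same endpoint $z$. Orthogonality reads $A_q=0$, and \eqref{conormal} gives $z=2\lambda+o(\lambda)$. Thus $\kappa$ has the sign of $\lambda$, which proves $(ii)$.
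\end{proof}

\subsection{The shape of the transition layer}

The following lemma uses the domain variations of \cite{SV}.

\begin{lemma}\label{plane}
Every entire minimizer $u$ in $\R^2$ other than $\pm1$ has the form $g(\nu\cdot x+c)$ with $|\nu|=1$.
\end{lemma}

\begin{proof}
Fix $\xi\in\R^2$. Let $\varphi$ be a logarithmic cutoff between $B_L$ and $B_{L^2}$, and define $u_\pm$ by $u_\pm(x\pm\varphi(x)\xi)=u(x)$. A change of variables gives, in $B_{L^2}$,
\[
E(u_+)+E(u_-)-2E(u)\le C\int|\nabla u|^p|\nabla\varphi|^2\le C/\log L .
\]
Minimality and \eqref{lattice} yield $E(\max(u,u_+))\le E(u)+C/\log L$. Letting $L\to\infty$, we see that $\max(u,u(\cdot-\xi))$ is an entire minimizer, hence of class $C^1$. Therefore $u(x)=u(x-\xi)$ implies $\nabla u(x)=\nabla u(x-\xi)$.

Thus $\nabla u$ is constant on each level set. The noncritical level sets are then unions of lines, which must all be parallel. So $u$ is one-dimensional and monotone. Since $E(u;B_L)\le CL$, its limits are zeros of $W$. The first integral $B(|u'|)=W(u)$ concludes the proof.
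\end{proof}

Set $\ell(\tau)=\sigma-G(\tau)$ for $\tau>0$ and $\ell(\tau)=G(\tau)$ for $\tau<0$. This is the energy of $g$ beyond the level $\tau$.

\begin{proposition}\label{layer}
Given $\bar\tau\in(\tau_0,1)$ and $\delta>0$, there is $K$ with the following property. Let $|\lambda|\le1/K$, $r\ge1$ and $R\ge Kr$. Let $u$ be a minimal transition in $D(\lambda,R)$ with a zero in $\overline B_r$. Then on each fibre with $Kr\le Y\le R$, every value $\tau\in[-\bar\tau,\bar\tau]$ is taken at exactly one point $z=f(y,\tau)$, and
\begin{gather}
|f|+|f_y|+\big|Yf_\tau-1/\gamma(\tau)\big|+|\partial_\tau f_y|\le\delta,\label{graph}\\
Y\int_{\{\pm u>\tau\}}F(\nabla u)\,m^2\dd z\le\ell(\pm\tau)+\delta\qquad\text{for }\tau_0\le\tau\le\bar\tau.\label{tail}
\end{gather}
\end{proposition}

\begin{proof}
We consider a sequence with $K\to\infty$, omit its index, and show that the errors tend to zero. Let $X$ be any point with $|u(X)|\le\bar\tau$ and $|X|/r\to\infty$.

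\medskip\noindent\textbf{Step 1. Limits at all scales.}
We have $\vt(X)\to0$. If $|X|\asymp R$, this is Lemma \ref{top}. Otherwise, the limit at scale $|X|$ is an invariant entire perimeter minimizer with $0$ on its boundary, and this boundary is $\mathcal C$ by Theorem \ref{leaves}. By connectedness and Lemma \ref{top}, $u$ has the sign of $\vt$ outside a thin conical neighbourhood of $\mathcal C$ in $\{\rho\ge Kr/2\}$.

We now work in the $(|x'|,|x''|)$-plane. At any scale $o(|X|)$ around $X$, the limit problem is unweighted and two-dimensional. It is posed in the plane, or in a half-plane with free boundary values; the latter reduces to the former by even reflection. At scale $1$, Lemma \ref{plane} gives $u(X+\cdot)\to g(\nu\cdot x+c)$ in $C^1_{\rm loc}$. At a scale $L$ with $1\ll L\ll|X|$, the limit interface is a single line through $X$, orthogonal to the boundary if there is one.

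\medskip\noindent\textbf{Step 2. The level curves are almost radial.}
We use a balance of forces, as in \cite{Gui}. Let $w$ be the weight $|x'|^3|x''|^3$, normalized by $w(X)=1$. Let $\mathbb T=e(u)I-\nabla F(\nabla u)\otimes\nabla u$. This matrix is symmetric, $|\mathbb T|\le Ce(u)$, and inner variations give
\begin{equation}\label{stress}
\Div(w\mathbb T)=e(u)\nabla w .
\end{equation}
Comparison with a constant bounds the planar energy in $B_L(X)$ by $CL$.

Choose a dyadic number $L_1=o(|X|)$ so large that the limit line at scale $L_1$ is radial. Fix a large dyadic $L_0$. By Step 1, for each dyadic $L\in[L_0,L_1]$ the set $\{|u|\le\tau_0\}\cap B_{8L}(X)$ is within Hausdorff distance $L/100$ of the part of a line $X+\R\omega_L$ in that ball. Orient the unit vector $\omega_{L_1}$ towards the origin, and choose each $\omega_L$ close to $\omega_{2L}$. Then $\omega_L$ points away from $\partial D$ whenever $\partial D$ meets $B_{8L}(X)$.

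Let $\theta_L$ be an angular cutoff about $X$, equal to $1$ within angle $1/10$ of $\omega_L$ and to $0$ beyond angle $1/5$. Let $\chi_L$ be a radial cutoff increasing from $0$ on $B_L(X)$ to $1$ outside $B_{2L}(X)$. Put
\[
\mathcal F_L=\int\theta_L\,w\,\mathbb T\nabla\chi_L .
\]
Test \eqref{stress} with $\theta_L(\chi_L-\chi_{2L})$. By Lemma \ref{basic}$(ii)$, $|\mathbb T|\le CL^{-p}$ at the points of the annulus where $\nabla\theta_L\ne0$ or $\theta_L\ne\theta_{2L}$. Therefore
\[
|\mathcal F_L-\mathcal F_{2L}|\le C\big(L^{1-p}+L/|X|\big),\qquad\text{and so}\qquad|\mathcal F_{L_0}-\mathcal F_{L_1}|\le CL_0^{1-p}+o(1).
\]

At scale $L_1$, $\mathbb T$ converges to a symmetric divergence-free measure carried by the radial line. Such a measure annihilates the normal $n$ to that line, as one sees by testing with fields of the form $(n\cdot x)\varphi(x)$. Hence $\mathcal F_{L_1}$ is asymptotically radial. On the other hand, $\mathbb T=e(u)(I-\nu\otimes\nu)$ for $u=g(\nu\cdot x+c)$. So the limit of $\mathcal F_{L_0}$ is orthogonal to $\nu$ and has length at least $\sigma/2$. Since $L_0$ is arbitrary, $\nu$ is orthogonal to the radial direction.

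\medskip\noindent\textbf{Step 3. There is a single layer.}
Suppose that a fibre contains two zeros, at distance $L$. By Steps 1 and 2, $L\to\infty$ and $L=o(Y)$, and the zero curves through both points are almost radial. The limit interface at scale $L$ then contains two distinct parallel half-lines, contradicting Step 1. So each fibre has one zero. Together with the convergence at scale $1$, this defines $f$ and bounds the first three terms of \eqref{graph}.

The distance from $(y,z)$ to $\{|u|\le\tau_0\}$ is now at least $cY\min(|z-f(y,0)|,1)-C$. By Lemma \ref{basic}$(ii)$ and \eqref{Mbound}, the part of the integral in \eqref{tail} where $Y|z-f(y,0)|>L$ is at most $C(L^{1-p}+Y^{1-p})$. In the remaining part $u$ converges to $g$ in $C^1$. This proves \eqref{tail}.

\medskip\noindent\textbf{Step 4. The derivative of the slope.}
In the variables $(y,\tau)$, the energy of the layer is
\begin{equation}\label{hodo}
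\iint Y^7\Big[n\,\Phi\Big(\frac{A(f,f_y)}{n}\Big)+nW(\tau)\Big]\dd y\dd\tau,\qquad n=Yf_\tau .
\end{equation}
Near a fibre $Y_0=e^{y_0}$, use the variable $\tilde y=Y_0(y-y_0)$ and the unknown $\tilde f=Y_0(f-f(y_0,0))$. Then $\tilde f$ is locally bounded in $C^{1,\mu}$, and the integrand is uniformly convex in $\nabla\tilde f$ on the relevant range. The potential enters the Euler--Lagrange equation only through the term $e^{8\tilde y/Y_0}W'(\tau)$. Taking difference quotients in $\tilde y$, we find that $q=f_y=\partial_{\tilde y}\tilde f$ solves
\[
\Div(\mathsf a\nabla q)=\Div\mathsf b+\mathsf c .
\]
Here $\mathsf a$ is uniformly elliptic and bounded in $C^\mu$, and $\|\mathsf b\|_{C^\mu}+\|\mathsf c\|_{L^\infty}\le C/Y_0$.

On $\{Y=R\}$, the condition $A_q(f,q)=0$ makes $q$ a smooth function of $f$. So the boundary values of $q$ tend to $0$ in $C^{1,\mu}$. The previous steps apply on a larger range of levels, where $q\to0$ uniformly. The estimates of \cite[Section 8.11]{GT} now give $\partial_\tau q\to0$.
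\end{proof}

\subsection{A convexity inequality}

Let $u_1,u_2$ be minimal transitions in the same domain, both as in Proposition \ref{layer}. Put
\[
f=\tfrac12(f_1+f_2),\qquad h=\tfrac12(f_2-f_1),\qquad\eta^2=h^2+h_y^2 .
\]

\begin{definition}\label{mid}
Given levels $\tau_-\le-\tau_0$ and $\tau_+\ge\tau_0$, let $h_\pm(y)=h(y,\tau_\pm)$. The midpoint $v$ of $u_1$ and $u_2$ is defined by $v(y,f(y,\tau))=\tau$ for $\tau_-\le\tau\le\tau_+$, and by
\begin{equation}\label{midtail}
v(y,z)=\tfrac12\big(u_1(y,z-h_\pm)+u_2(y,z+h_\pm)\big)\qquad\text{for }\pm\big(z-f(y,\tau_\pm)\big)\ge0 .
\end{equation}
\end{definition}

The formulas agree where they meet, so $v$ is locally Lipschitz.

\begin{proposition}\label{convex}
There is $K_0$ with the following property. Let $K\ge K_0$, $|\lambda|\le1/K_0$, $r\ge1$ and $R\ge Kr$. Let $u_1,u_2$ be minimal transitions in $D(\lambda,R)$, each with a zero in $\overline B_r$. Then $\tau_\pm$ can be chosen, in a fixed compact subset of $(-1,1)$, so that
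\[
2E(v;\Omega)\le E(u_1;\Omega)+E(u_2;\Omega),\qquad\Omega=\{Kr<Y<R\}.
\]
\end{proposition}

\begin{proof}
Let $\tau_1\in(\tau_0,1)$ be chosen below. We apply Proposition \ref{layer} with $\bar\tau=(1+\tau_1)/2$ and with $\delta<\ell(\pm\tau_1)$ small depending on $\tau_1$. The constants $c$ and $C$ do not depend on $\tau_1$, while $C_1$ may.

In the first three steps we fix a fibre and estimate
\[
\mathcal D(y)=Y\int_\R\big(e(u_1)+e(u_2)-2e(v)\big)\dd z .
\]
We split the integral of each function at its own levels $\tau_\pm$.

\medskip\noindent\textbf{Step 1. The layer.}
We use \eqref{hodo}. For $v$ we have $n=(n_1+n_2)/2$, and \eqref{Aconvex} gives $2A(f,f_y)\le A_1+A_2-c\eta^2$. The function $(A,n)\mapsto n\Phi(A/n)+nW(\tau)$ is convex. Its derivative in $A$ is $\Phi'(A/n)$, which is at least $cG'(\tau)$ by \eqref{graph}. So the layer contributes to $\mathcal D$ at least
\[
c\int_{\tau_-}^{\tau_+}G'\eta^2\dd\tau .
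\]

\medskip\noindent\textbf{Step 2. The tails.}
Consider the upper tail. Let $\xi_1=\nabla u_1(y,z-h_+)$ and $\xi_2=\nabla u_2(y,z+h_+)$, in the polar frame. Let $\Lambda=|\xi_1|+|\xi_2|$ and $\eta_+=\eta(y,\tau_+)$. Then $2\nabla v=N_-\xi_1+N_+\xi_2$, where
\[
N_\pm=M(z)\begin{pmatrix}1&\pm h_+'\\0&1\end{pmatrix}M(z\pm h_+)^{-1}.
\]
By \eqref{Mbound}, $|N_\pm-I|\le Cm\eta_+$ and $|N_++N_--2I|\le Cm^2\eta_+^2$. Hence
\[
|2\nabla v-\xi_1-\xi_2|\le Cm\eta_+|\xi_1-\xi_2|+Cm^2\eta_+^2\Lambda .
\]
Condition $(\Phi)$ gives $|\nabla F(\xi)|\le C|\xi|^{p-1}$ and $F(\xi_1)+F(\xi_2)-2F(\frac{\xi_1+\xi_2}2)\ge c\Lambda^{p-2}|\xi_1-\xi_2|^2$. By Young's inequality,
\begin{equation}\label{pointwise}
2F(\nabla v)\le F(\xi_1)+F(\xi_2)-c\Lambda^{p-2}|\xi_1-\xi_2|^2+Cm^2\eta_+^2\Lambda^p .
\end{equation}
The shifts in $z$ preserve volume, and the potential terms have the right sign by $(W_c)$. By \eqref{tail}, the upper tail contributes to $\mathcal D$ at least
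\[
cJ-C\ell(\tau_+)\eta_+^2,\qquad\text{where }J=Y\int_{f(y,\tau_+)}^\infty\Lambda^{p-2}|\xi_1-\xi_2|^2\dd z .
\]

\medskip\noindent\textbf{Step 3. The gain $J$ controls the higher levels.}
We claim that
\begin{equation}\label{higher}
\int_{\tau_+}^{\tau_1}G'\eta^2\dd\tau\le CJ+C\ell(\tau_+)\eta_+^2 .
\end{equation}
For $\tau\in[\tau_+,\tau_1]$, let $z=f_1(\tau)+h_+$ and $\tau'=u_2(z+h_+)$. Then $f_2(\tau')-f_2(\tau_+)=f_1(\tau)-f_1(\tau_+)$. By \eqref{graph}, $\tau'$ is close to $\tau$, and $|\xi_1|\asymp|\xi_2|\asymp\gamma(\tau)$ at this point $z$.

The difference $u_2(\cdot+h_+)-u_1(\cdot-h_+)$ vanishes at $f(\tau_+)$. Its derivative is bounded by $CY(|\xi_1-\xi_2|+|h_+|\Lambda)$. We integrate it over an interval of length at most $C_1/Y$, on which $\Lambda\ge1/C_1$, and get
\[
|\tau'-\tau|\le C_1\big(\sqrt J+|h_+|\big).
\]
The slope of a level curve is a smooth function of $z$ and of the direction of the gradient. Hence
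\[
|\partial_yf_2(\tau')-\partial_yf_1(\tau)|\le C\big(|\xi_1-\xi_2|/\Lambda+|h_+|\big).
\]
By \eqref{graph}, both $|\partial_yf_2(\tau)-\partial_yf_2(\tau')|$ and $2|h(\tau)-h_+|=|f_2(\tau)-f_2(\tau')|$ are at most $\delta|\tau'-\tau|$, provided $K_0$ is large. If $C_1\delta\le1$, we conclude that
\[
\eta(\tau)\le C\big(|\xi_1-\xi_2|/\Lambda+\sqrt J+|h_+|\big).
\]
Since $G'(\tau)\dd\tau\asymp\Lambda^pY\dd z$, squaring and integrating proves \eqref{higher}.

\medskip\noindent\textbf{Step 4. The choice of the levels.}
The lower tail is treated in the same way. Let $H(\tau)=\int Y^7\eta^2(y,\tau)\dd y$, integrated over $Kr<Y<R$. The three steps give
\[
\int Y^7\mathcal D\dd y\ \ge\ c\int_{-\tau_1}^{\tau_1}G'H\dd\tau-C\ell(\tau_+)H(\tau_+)-C\ell(\tau_-)H(\tau_-).
\]
Let $\tau_+$ minimize $\ell H$ on $[\tau_0,\tau_1]$. As $G'=-\ell'$ there,
\[
\ell(\tau_+)H(\tau_+)\,\log\frac{\ell(\tau_0)}{\ell(\tau_1)}\le\int_{\tau_0}^{\tau_1}G'H\dd\tau .
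\]
Choose $\tau_-$ likewise. The logarithms tend to infinity as $\tau_1\to1$. So a fixed $\tau_1$ close to $1$ gives $\int Y^7\mathcal D\dd y\ge0$.
\end{proof}

\subsection{Existence of entire minimizers}

We can now exclude jumps of the interface.

\begin{proposition}\label{nojump}
Consider a sequence with $\lambda\to0$, $r\to\infty$ and $R/r\to\infty$. Let $u_1,u_2$ be minimal transitions in $D(\lambda,R)$, each with a zero in $\overline B_r$. Then, along a subsequence, they converge at scale $r$ to the same set $S_\kappa$.
\end{proposition}

\begin{proof}
By Theorem \ref{leaves} and Proposition \ref{layer}, we may assume that $u_i$ converges to $S_{\kappa_i}$. Suppose that $\kappa_1\ne\kappa_2$.

In the coordinates with $\lambda=0$ and for small $z$, let $\mathcal A(z)$ be the area inside $\{Y<K\}$ of the leaf which meets $\{Y=K\}$ at $z$. The first variation formula and \eqref{conormal} give $\mathcal A'(z)=K^7(z/2+o(z))$. The leaf $\Gamma_{\kappa_i}$ corresponds to $z_i=(\kappa_i+o(1))K^{-3}$. With $\bar z=(z_1+z_2)/2$, it follows that
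\begin{equation}\label{gain}
\mathcal A(z_1)+\mathcal A(z_2)-2\mathcal A(\bar z)=K\big(\tfrac18(\kappa_1-\kappa_2)^2+o(1)\big)\qquad\text{as }K\to\infty .
\end{equation}
Fix $K\ge2K_0$ for which this is positive, and then $K'\gg K$. We build a competitor $v$ in three regions.

In $\{Y\ge Kr\}$ we take the midpoint of Proposition \ref{convex}. Its formulas make sense for $Y\ge Kr/2$.

In the thin tubes $\{Y<Kr,\ \rho>K'r\}$ we use \eqref{midtail}, with $h_\pm$ multiplied by a cutoff equal to $0$ for $Y\le Kr/2$ and to $1$ for $Y\ge3Kr/4$. Only values of $u_i$ in $\{Y<Kr,\ \rho>K'r/2\}$ are involved. There $|u_i|>\tau_0$, and $|\nabla u_i|\le C/r$ by Lemma \ref{basic}$(ii)$. By \eqref{pointwise} and $(W_c)$, twice the energy of $v$ exceeds the sum of the corresponding energies of $u_1$ and $u_2$ by at most $Cr^{8-p}=o(r^7)$.

There remains the bounded region $\Omega_0=\{Y<Kr,\ \rho<K'r\}$. The same formulas define $v$ in an inner collar of $\partial\Omega_0$ of width $\eps r$. Its energy there is $(O(\eps)+o(1))r^7$, and its limit interface is a smooth graph ending at $\bar z$. Join this graph to the leaf through $\bar z$, at a cost in area which vanishes with $\eps$. Fill $\Omega_0$ with an invariant recovery sequence for the resulting set. Letting $\eps\to0$ slowly, we obtain
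\[
E(v;\Omega_0)\le\sigma r^7\big(\mathcal A(\bar z)+o(1)\big).
\]
By lower semicontinuity, $E(u_i;\{Y<Kr,\ \rho<K'r/2\})\ge\sigma r^7(\mathcal A(z_i)-o(1))$.

Adding the three regions and using \eqref{gain}, we find $2E(v;D)<E(u_1;D)+E(u_2;D)$. Since $v$ is admissible, this contradicts minimality.
\end{proof}

By Lemma \ref{top}$(ii)$, there are $\lambda_j\downarrow0$ and $R_j\ge j$ such that every minimal transition in $D(\pm\lambda_j,R_j)$ satisfies $\pm u<0$ in $B_j$. Let $1\le r<j$. The set of $\lambda\in[-\lambda_j,\lambda_j]$ for which some minimal transition in $D(\lambda,R_j)$ has $u(rP)\le0$ is closed and nonempty. So is the set defined by $u(rP)\ge0$. The two sets cover the interval, so they meet. We obtain a domain $D_{r,j}=D(\lambda,R_j)$ with minimal transitions $u_1,u_2$ such that
\begin{equation}\label{straddle}
u_1(rP)\le0\le u_2(rP).
\end{equation}

\begin{corollary}\label{pinned}
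As $r\to\infty$ and $j/r\to\infty$, every minimal transition $u$ in $D_{r,j}$ converges at scale $r$ to the set $S_\kappa$ bounded by $\Gamma$.
\end{corollary}

\begin{proof}
Let $r'\ge r$ be the least radius such that $\overline B_{r'}$ contains a zero of each of $u$, $u_1$ and $u_2$. By Lemma \ref{top}$(i)$, $r'=o(R_j)$. By Proposition \ref{nojump}, along a subsequence the three functions converge at scale $r'$ to the same $S_\kappa$. By \eqref{straddle}, the limit of $rP/r'$ lies on $\Gamma_\kappa$.

If this limit were $0$, all three functions would have zeros at distance $o(r')$ from the origin, against the choice of $r'$. So $r'/r$ is bounded. The limit at scale $r$ is therefore bounded by the leaf through $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}$(a)$]
Fix a large $r$ and let $j\to\infty$. A subsequence of minimal transitions in $D_{r,j}$ converges in $C^1_{\rm loc}$ to an invariant entire minimizer $u_r$. Corollary \ref{pinned} gives $(ii)$. It also provides zeros in $B_{2r}$, so Proposition \ref{layer} applies uniformly in $j$ and gives $(i)$.
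\end{proof}

\section{Monotone solutions and the singular operator}\label{sec9}

\subsection{A monotone minimizer in dimension nine}

\begin{proof}[Proof of Theorem \ref{thmE}$(b)$]
Write $(x,t)\in\R^8\times\R$. We fix $r$ so large that two things hold. First, no entire minimizer in $\R^8$ satisfies $|u|\le1/4$ in $B_{2r}$; this is possible because $E(u;B_{2r})\le Cr^7$. Second, by Corollary \ref{pinned}, all minimal transitions in $D_{r,j}$ with $j$ large satisfy
\begin{equation}\label{signs}
u(0)<-\tfrac12,\qquad u(2rP)>\tfrac12 .
\end{equation}
For a continuous $U$ which increases from $-1$ to $1$ on each vertical line, set
\[
d(U)=\min_{t\in\R}\ \max_{|x|\le2r}|U(x,t)| .
\]

\medskip\noindent\textbf{Step 1. A family of Dirichlet problems.}
Fix $R>4r$. Take $j$ large with $\overline B_R\subset D_{r,j}$, and a minimal transition $u$ in $D_{r,j}$. Let $\psi_0(x,t)=g(t)$ and $\psi_1(x,t)=u(x)$ for $|t|\le L$. Extend both by $\pm1$ for $\pm t\ge L+1$, linearly in $t$ in between. Put $\psi_s=(1-s)\psi_0+s\psi_1$ for $s\in[0,1]$.

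By the Poincar\'e inequality, $E$ has minimizers in $\psi_s+W^{1,p}_0(B_R\times\R)$. The largest one is invariant in $x$. It is also nondecreasing in $t$, by \eqref{lattice} applied to its vertical translates. Let $\mathcal M_s$ be the nonempty set of minimizers with these two properties.

The set $\{(s,U):U\in\mathcal M_s\}$ is compact for locally uniform convergence. By monotonicity, the $L^p$ bound on $U-\psi_s$ and the interior gradient bound, its elements tend uniformly to $\pm1$ over $\overline B_{2r}$. So $d$ is continuous on this set.

\medskip\noindent\textbf{Step 2. The endpoints.}
Let $L\to\infty$. If $U\in\mathcal M_0$, then $\int(e(U)-\partial_tG(U))\to0$. By \eqref{young} and the boundary values, $U$ converges to $g(t)$. Hence $d(U)\to0$.

If $U\in\mathcal M_1$, then $E(U)\le2LE(u;B_R)+C$. So some slice $U(\cdot,t_L)$ with $|t_L|<L$ has energy at most $E(u;B_R)+C/L$. Any limit of these slices, extended by $u$, is a minimal transition in $D_{r,j}$. Hence the slices satisfy \eqref{signs} for large $L$, and monotonicity gives $d(U)\ge1/2$.

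We fix $L$ so that $d<1/4$ on $\mathcal M_0$ and $d>1/4$ on $\mathcal M_1$.

\medskip\noindent\textbf{Step 3. An intermediate minimizer.}
By connectedness of $[0,1]$, some $\mathcal M_s$ contains $U_1,U_2$ with $d(U_1)\le1/4\le d(U_2)$. We claim that it contains an element with $d=1/4$. We may assume that both inequalities are strict.

The functions $U_i^\eps=(1-\eps)U_i+\eps\tanh t$ have positive $t$-derivative, and $E(U_i^\eps)\to E(U_i)$ as $\eps\to0$. Their level sets are graphs $t=f_i(x,\tau)$. In terms of such a graph, the energy is the convex functional
\[
\iint\Big[f_\tau\,\Phi\Big(\frac{\sqrt{1+|\nabla_xf|^2}}{f_\tau}\Big)+f_\tau W(\tau)\Big]\dd x\dd\tau .
\]
Thus each convex combination of $f_1$ and $f_2$ defines an invariant increasing function $V$ with $E(V)\le\max_iE(U_i^\eps)$. It lies between $\min_iU_i^\eps$ and $\max_iU_i^\eps$, so it has the same boundary values. Its gradient is a convex combination of gradients of the $U_i^\eps$ on the same vertical line, so it is locally bounded uniformly in $\eps$. One of these combinations has $d(V)=1/4$. Letting $\eps\to0$ proves the claim.

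\medskip\noindent\textbf{Step 4. The limit.}
After a vertical translation, the minimizer from Step 3 satisfies
\begin{equation}\label{normal}
\max_{|x|\le2r}U(x,0)=\tfrac14,\qquad\min_{|x|\le2r}U(x,0)=-\tfrac14 .
\end{equation}
Letting $R\to\infty$, we obtain an entire minimizer $U$ in $\R^9$ which is invariant in $x$, nondecreasing in $t$, and satisfies \eqref{normal}. A one-dimensional invariant function depends on $t$ only, and \eqref{normal} excludes this. If $\partial_tU\equiv0$, then $U(\cdot,0)$ is an entire minimizer in $\R^8$, which contradicts the choice of $r$.

If $p=2$ and $W'$ is Lipschitz, then $\partial_tU$ solves a linear uniformly elliptic equation with bounded coefficients. The Harnack inequality gives $\partial_tU>0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm8} and \ref{thm9}}

As in \cite{BCN}, we truncate the kinetic term. We remove the truncation by a two-point estimate of the kind used in \cite{ACl}.

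\begin{proof}
Let $\Phi_0(t)=1-\sqrt{1-t^2}$, $M_0=\max_{[-1,1]}|W'|$ and $t_0=\sqrt{1-(2M_0+3)^{-2}}$. Fix $t_1\in(t_0,1)$. Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(t)=\Phi_0''(\min(t,t_1))$. Then $(\Phi)$ holds with $p=2$. Moreover $\Phi=\Phi_0$ on $[0,t_1]$, $\Phi\le\Phi_0$ on $[0,1]$, and $B(t_0)=2(M_0+1)$.

We claim that every entire minimizer $u$ of $E$ satisfies $|\nabla u|\le t_0$. Let $\phi:[0,L]\to[0,1]$ be the increasing solution of
\[
B(\phi')=(M_0+1)(2-\phi),\qquad\phi(0)=0,
\]
where $L$ is defined by $\phi(L)=1$. Then $\phi'(0)=t_0$ and $\Phi''(\phi')\phi''=-(M_0+1)$.

Suppose that $u(y)-u(x)-2\phi(|y-x|/2)$ has a positive supremum over $|y-x|\le2L$. Replacing $u$ by a limit of translates, we may assume that it is attained, necessarily with $0<|y-x|<2L$. There $\nabla u(x)=\nabla u(y)=\phi'\omega$, where $\omega=(y-x)/|y-x|$. Since $u\in W^{2,q}_{\rm loc}$ for all $q<\infty$, Bony's maximum principle applies. We take second variations in the directions $(-\omega,\omega)$ and $(\xi,\xi)$ with $\xi\perp\omega$. Together with the equation, they give
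\[
-2M_0\le W'(u(y))-W'(u(x))\le2\Phi''(\phi')\phi''=-2M_0-2 .
\]
This contradiction proves the claim.

Now let $v$ be $1$-Lipschitz and equal to $u$ outside a ball $\Omega$. Then
\[
\mathcal J(u;\Omega)=E(u;\Omega)\le E(v;\Omega)\le\mathcal J(v;\Omega).
\]
So the functions of Theorem \ref{thmE} are entire minimizers of $\mathcal J$, and they solve \eqref{BI}. They are classical solutions when $W'$ is Lipschitz, by Schauder theory. The functions $u_r$ are not one-dimensional, by $(i)$. Finally, adding variables on which the function does not depend preserves minimality, by Fubini's theorem.
\end{proof}

\section{Odd heteroclinics as global minimizers}\label{secodd}

In this section, $g$ and $\sigma$ are the profile and the transition energy associated with $\Phi_0$.

\begin{proof}[Proof of Theorem \ref{thmodd}]
Assume that $W$ is nonincreasing on $[0,1]$, and let $u\in\mathcal X_1$. Let $v$ be the symmetric decreasing rearrangement of $1-|u|$, and set $u^\sharp(t)=\sgn(t)(1-v(t))$. Since $v(0)=1$, the function $u^\sharp$ is an odd element of $\mathcal X_1$. The P\'olya--Szeg\H o inequality, applied to finite convex functions increasing to $\Phi_0$, shows that its kinetic energy is at most that of $u$. Moreover,
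\[
\int_\R aW(u)\dd t=\int_0^1|W'(\tau)|\int_{\{|u|<\tau\}}a\dd t\dd\tau .
\]
Among sets of given measure, the centred interval minimizes the integral of $a$. Hence $\mathcal L_a(u^\sharp)\le\mathcal L_a(u)$, and the odd minimizer of \cite{BCN} is a global minimizer.

Conversely, assume that $W'(g(T))>0$ for some $T>0$. The even function $I(c)=\int_{c-T}^{c+T}W(g)\dd t$ satisfies $I''(0)=2W'(g(T))g'(T)>0$. So $I(c)>I(0)$ for some $c$. Take the admissible weight $a=1-\eps\mathbf 1_{(-T,T)}$, and let $u_\eps$ minimize $\mathcal L_a$ among odd functions. Its action with weight $1$ is at most $\sigma+C\eps$, and $u_\eps(0)=0$. By \eqref{young}, $u_\eps\to g$ locally uniformly as $\eps\to0$. For small $\eps$, therefore,
\[
\mathcal L_a(u_\eps)\ge\sigma-\eps I(0)-o(\eps)>\sigma-\eps I(c)=\mathcal L_a\big(g(\cdot+c)\big).
\]
No global minimizer is odd for this weight.
\end{proof}

\begin{thebibliography}{99}

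\bibitem{AF} N. D. Alikakos and G. Fusco, A maximum principle for systems with variational structure and an application to standing waves, \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{AC} L. Ambrosio and X. Cabr\'e, Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi, \emph{J. Amer. Math. Soc.} 13 (2000).

\bibitem{ACl} B. Andrews and J. Clutterbuck, Time-interior gradient estimates for quasilinear parabolic equations, \emph{Indiana Univ. Math. J.} 58 (2009).

\bibitem{BS} R. Bartnik and L. Simon, Spacelike hypersurfaces with prescribed boundary values and mean curvature, \emph{Comm. Math. Phys.} 87 (1982).

\bibitem{BDG} E. Bombieri, E. De Giorgi and E. Giusti, Minimal cones and the Bernstein problem, \emph{Invent. Math.} 7 (1969).

\bibitem{BCN} D. Bonheure, I. Coelho and M. Nys, Heteroclinic solutions of singular quasilinear bistable equations, arXiv:1603.05632.

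\bibitem{Bo} G. Bouchitt\'e, Singular perturbations of variational problems arising from a two-phase transition model, \emph{Appl. Math. Optim.} 21 (1990).

\bibitem{CCELM} E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz and R. Marra, Displacement convexity and minimal fronts at phase boundaries, \emph{Arch. Ration. Mech. Anal.} 194 (2009).

\bibitem{CC} L. Caffarelli and A. C\'ordoba, Uniform convergence of a singular perturbation problem, \emph{Comm. Pure Appl. Math.} 48 (1995).

\bibitem{CFFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon and J. Serra, Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional, arXiv:2609.30194.

\bibitem{DKW} M. del Pino, M. Kowalczyk and J. Wei, On De Giorgi's conjecture in dimension $N\ge9$, \emph{Ann. of Math.} 174 (2011).

\bibitem{FSV} A. Farina, B. Sciunzi and E. Valdinoci, Bernstein and De Giorgi type problems: new results via a geometric approach, \emph{Ann. Sc. Norm. Super. Pisa} 7 (2008).

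\bibitem{GG} N. Ghoussoub and C. Gui, On a conjecture of De Giorgi and some related problems, \emph{Math. Ann.} 311 (1998).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Gui} C. Gui, Hamiltonian identities for elliptic partial differential equations, \emph{J. Funct. Anal.} 254 (2008).

\bibitem{HS} R. Hardt and L. Simon, Area minimizing hypersurfaces with isolated singularities, \emph{J. Reine Angew. Math.} 362 (1985).

\bibitem{JM} D. Jerison and R. Monneau, Towards a counter-example to a conjecture of De Giorgi in high dimensions, \emph{Ann. Mat. Pura Appl.} 183 (2004).

\bibitem{La} G. R. Lawlor, A sufficient criterion for a cone to be area-minimizing, \emph{Mem. Amer. Math. Soc.} 91 (1991).

\bibitem{Li} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988).

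\bibitem{LLW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu, Stable De Giorgi conjecture of the Allen--Cahn equation in $\R^3$, arXiv:2609.21680.

\bibitem{LWW} Y. Liu, K. Wang and J. Wei, Global minimizers of the Allen--Cahn equation in dimension $n\ge8$, \emph{J. Math. Pures Appl.} 108 (2017).

\bibitem{LWWW} H. Lu, S. Wang, J. Wei and Y. Wu, Entire monotone solutions of the anisotropic Allen--Cahn equation in dimension 5, arXiv:2608.30904.

\bibitem{Mo} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Ration. Mech. Anal.} 98 (1987).

\bibitem{OAI} OpenAI, A positive resolution of De Giorgi's conjecture in dimension eight, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{PW} F. Pacard and J. Wei, Stable solutions of the Allen--Cahn equation in dimension 8 and minimal cones, \emph{J. Funct. Anal.} 264 (2013).

\bibitem{Sa} O. Savin, Regularity of flat level sets in phase transitions, \emph{Ann. of Math.} 169 (2009).

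\bibitem{SV} O. Savin and E. Valdinoci, Some monotonicity results for minimizers in the calculus of variations, \emph{J. Funct. Anal.} 264 (2013).

\bibitem{SZ} O. Savin and C. Zhang, Density estimates for Ginzburg--Landau energies with degenerate double-well potentials, arXiv:2506.17000.

\bibitem{SS} L. Simon and B. Solomon, Minimal hypersurfaces asymptotic to quadratic cones in $\R^{n+1}$, \emph{Invent. Math.} 86 (1986).

\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984).

\bibitem{VSS} E. Valdinoci, B. Sciunzi and V. O. Savin, Flat level set regularity of $p$-Laplace phase transitions, \emph{Mem. Amer. Math. Soc.} 182 (2006).

\end{thebibliography}
\end{document}
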